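\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\title[Uniqueness in Single-Photon Inverse Scattering]
{A Short Proof of Uniqueness in Single-Photon Inverse Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Covi, Lassas, Nursultanov, Oksanen, Salo and Schotland showed that the atomic
density in a one-photon scattering model is determined by each of three kinds
of high-frequency intensity data. We give short proofs of all three theorems,
starting from the Poisson and Helmholtz kernels. For source-driven data we
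replace geometric optics and the X-ray transform by reciprocity and the
nonlocality of the half Laplacian. This also strengthens the result: the
visibility condition can be dropped, and one sufficiently large frequency and
one detector point are enough. The two far-field theorems follow from a single
$L^2$ estimate on the support of the density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background and the model}

Consider one photon in a cloud of motionless two-level atoms with number
density $\rho$. In the model of Kraisler and Schotland \cite{KS}, with the
speed of light equal to one, a state of frequency $k>0$ consists of a photon
amplitude $\psi$ and an atomic amplitude $a$ such that
\[
    k\psi=|D|\psi+g\rho a,\qquad ka=g\psi+\Omega a,
    \qquad |D|:=(-\Delta)^{1/2}.
\]
The coupling $g>0$ and the resonance frequency $\Omega>0$ are known. Away from
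resonance $a=g\psi/(k-\Omega)$, and the system becomes $P_k\psi=0$, where
\begin{equation}\label{eq:Pk}
    P_k=|D|-k+V_k,\qquad V_k=\frac{g^2}{k-\Omega}\,\rho .
\end{equation}
A detector records $|\psi|^2$, and one wants to find $\rho$ from such records.

\subsection{Inverse problems and results}

Covi, Lassas, Nursultanov, Oksanen, Salo and Schotland \cite{CLNOSS} studied
three experiments. In the first, sources are placed in an open set $S$ and the
intensity is recorded in an open set $W$, both outside the cloud. In the
second, a plane wave is sent in and the intensity of the total field is
recorded at large distances. In the third, two plane waves are superposed and
the modulus of the scattering amplitude is recorded. They proved that each
experiment, carried out at all large frequencies, determines $\rho$
\cite[Theorems 2.3--2.5]{CLNOSS}. For the first they assume a visibility
condition: the segments joining one point of $S$ to an open part of $W$ cover
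the cloud, while those joining another point of $S$ to the same part miss it.

We reprove these results as Theorems~\ref{thm:source}, \ref{thm:intensity}
and~\ref{thm:superposed}. The first is obtained in a stronger form, with one
frequency, one point of $W$, and no visibility condition.

\subsection{Measurements at one detector}

Most of the work in \cite{CLNOSS} goes into the first experiment. A pointwise
geometric optics approximation is derived through singular integral estimates
and inserted into the Born series. Interference with a reference beam then
gives line integrals of $\rho$, and a partial data theorem for the X-ray
transform finishes the proof.

We instead fix the frequency and a detector $w\in W$. The field at $w$ is a
linear functional of the source, and the modulus of a linear functional
determines it up to a constant factor. By reciprocity, this functional is
integration against the field $G$ of a point source at $w$. So the data give
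$G$ on $S$, up to a constant. Since $|D|$ is nonlocal, this determines the
effective source $\delta_w-V_kG$ on all of $\R^n$, up to the same constant. The
coefficient of $\delta_w$ fixes the constant, and what remains gives $V_k$.

The argument needs no high-frequency asymptotics, so the direct problem can be
treated in $L^2(\operatorname{supp}\rho)$ without Sobolev estimates. The only
facts about the equation that we quote are the formulas for the Poisson and
Helmholtz kernels in Section~\ref{sec:direct}. Unlike the argument of
\cite{CLNOSS}, ours gives no explicit formula for line integrals of $\rho$.

\subsection{Related work}

The failure of a function and its image under an operator such as $|D|$ to
vanish on a common open set is known as antilocality; see Segal and Goodman
\cite{SG} and Masuda \cite{Masuda}. Ghosh, Salo and Uhlmann \cite{GSU} made it
the basis of the fractional Calder\'on problem. Applying it twice, first to
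identify a solution and then to divide by that solution, is the method of
Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU}. Closest to our proof is the work
of Harrach and Lin \cite{HL}, who combine this method with reciprocity to
recover a potential from exterior Dirichlet-to-Neumann data at a single point.
Section~\ref{sec:source} follows the same outline. What we add is its use for
the outgoing problem with intensity data, together with the observation that
the Dirac mass restores the lost phase. For $n=3$, our
Lemma~\ref{lem:continuation} is contained in a lemma of Qiu, Xu and Zhao
\cite[Lemma A.1]{QXZ}, who also begin by applying the Helmholtz operator. We
include a direct proof for all $n\geq2$.

For the direct problem, resolvent kernels of fractional Laplacians are studied
in \cite{Umeda,ZCV}, and the splitting \eqref{eq:Phi} is the one used in
\cite{CLNOSS}. Deducing a resolvent bound from local decay of waves, as we do in
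Lemma~\ref{lem:free}, is a classical idea; see \cite{Vainberg}.

For the far-field theorems we keep the strategy of \cite{CLNOSS} and only
shorten its execution. Its ingredients are the high-frequency Born limit, used
for fractional equations in \cite{DGM}, phase recovery from the intensity of
the total field, as in Novikov \cite{Novikov}, and superposition of two plane
waves, as in Zhang and Zhang \cite{ZZ}.

\subsection{Organization of the paper}

Section~\ref{sec:formulation} defines the data and states the theorems.
Section~\ref{sec:direct} constructs the outgoing solutions and the scattering
amplitude. The source-driven theorem is proved in Section~\ref{sec:source}, and
the far-field theorems in Section~\ref{sec:farfield}.

\section{Formulation of the problems and main results}\label{sec:formulation}

Fix $n\geq2$. A \emph{density} is a non-negative function
$\rho\in C_c^\infty(\R^n)$ that does not vanish identically, and $\Sigma$
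denotes its support. For $k\neq\Omega$ the operator $P_k$ is self-adjoint in
$L^2(\R^n)$ with domain $H^1(\R^n)$. The \emph{outgoing solution} of
$P_k\psi=f\in C_c^\infty(\R^n)$ is
\begin{equation}\label{eq:outgoing}
    \psi^f=\lim_{\varepsilon\to0^+}(P_k-i\varepsilon)^{-1}f
    \qquad\text{in }L^2_{\mathrm{loc}}(\R^n).
\end{equation}
Lemma~\ref{lem:LAP} shows that it exists, and is continuous outside $\Sigma$,
for all $k$ above a threshold $k_\rho>\Omega$. In \cite{CLNOSS} the same limit
is taken in a weighted Sobolev space. That convergence implies
\eqref{eq:outgoing}, so for large $k$ the solutions, and hence the data below,
are the same as there.

\subsection{Inverse Problem I: Sources outside the medium}

Let $S,W\subset\R^n$ be non-empty open sets that do not meet $\Sigma$. For
$k>k_\rho$ the data are
\[
    \Lambda_k^{\mathrm{src}}(f)(w)=|\psi^f(w)|^2,
    \qquad f\in C_c^\infty(S),\quad w\in W.
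\]

\subsection{Inverse Problem II: Intensity of the total field}

For $\alpha\in\Sph$ write $e_{k,\alpha}(x)=e^{ik\alpha\cdot x}$. The total field
is $\psi_{k,\alpha}=e_{k,\alpha}+\psi^f$ with $f=-V_ke_{k,\alpha}$. By
Lemma~\ref{lem:amplitude}, for $\theta\in\Sph$ and $r\to\infty$,
\begin{equation}\label{eq:farfield}
    \psi_{k,\alpha}(r\theta)=e^{ikr\alpha\cdot\theta}
    +r^{-(n-1)/2}e^{ikr}A_k(\theta,\alpha)+O(r^{-(n+1)/2}),
\end{equation}
which defines the scattering amplitude $A_k$. The renormalized intensity is
\[
    \mathcal I_\rho(\alpha,k,\theta,r)
    =r^{(n-1)/2}\bigl(|\psi_{k,\alpha}(r\theta)|^2-1\bigr).
\]
We write $\mathcal I_{\rho_1}\sim_\infty\mathcal I_{\rho_2}$ if, for all
sufficiently large $k$ and all $\theta\neq\alpha$, the difference
$\mathcal I_{\rho_1}-\mathcal I_{\rho_2}$ tends to zero as $r\to\infty$. The
data are the equivalence class $[\mathcal I_\rho]_\infty$.

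\subsection{Inverse Problem III: Superposed plane waves}

By linearity, the incident field $e_{k,\alpha_1}+ae_{k,\alpha_2}$ has amplitude
$A_k(\theta,\alpha_1)+aA_k(\theta,\alpha_2)$. The data are
\[
    \mathcal M_k(\alpha_1,\alpha_2,a,\theta)
    =|A_k(\theta,\alpha_1)+aA_k(\theta,\alpha_2)|^2
\]
for $\alpha_1,\alpha_2,\theta\in\Sph$ and $a\in\{1,-1,i,-i\}$.

\subsection{Main results}

When two densities $\rho_1,\rho_2$ are compared, an index $j$ marks the objects
belonging to $\rho_j$.

\begin{theorem}[Source-driven data]\label{thm:source}
Let $\rho_1,\rho_2$ be densities whose supports do not meet $S\cup W$. Fix one
frequency $k>\max\{k_{\rho_1},k_{\rho_2}\}$ and one point $w\in W$. If
\[
    |\psi_1^f(w)|^2=|\psi_2^f(w)|^2\qquad\text{for all }f\in C_c^\infty(S),
\]
then $\rho_1=\rho_2$. In particular, the maps $\Lambda_k^{\mathrm{src}}$ for
all sufficiently large $k$ determine $\rho$.
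\end{theorem}

\begin{theorem}[Renormalized far-field intensity]\label{thm:intensity}
If two densities satisfy $\mathcal I_{\rho_1}\sim_\infty\mathcal I_{\rho_2}$,
then $\rho_1=\rho_2$.
\end{theorem}

\begin{theorem}[Phaseless superposition data]\label{thm:superposed}
If two densities have the same maps $\mathcal M_k$ for all sufficiently large
$k$, then they are equal.
\end{theorem}

\section{Direct problem}\label{sec:direct}

We use the Fourier transform $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$ and
the bilinear pairing $\langle u,v\rangle=\int uv\,dx$. Functions in
$L^2(\Sigma)$ are extended by zero, and an operator on $L^2(\Sigma)$ is applied
to other functions after restricting them to $\Sigma$. The norm of operators
$L^2(\Sigma)\to L^2(\Sigma)$ is written $\|\cdot\|$. Throughout,
$\kappa=k+i\varepsilon$ with $k>0$ and $\varepsilon\geq0$.

We recall two classical kernels. For $t>0$, the operator $e^{-t|D|}$ is
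convolution with the Poisson kernel
\begin{equation}\label{eq:Poisson}
    p_t(x)=c_n\,t\,(t^2+|x|^2)^{-(n+1)/2},
\end{equation}
which is positive and has integral one \cite[Chapter III, \S2]{Stein}. The
right-hand side is harmonic in $(x,t)\in\R^{n+1}\setminus\{0\}$. Next,
\[
    E_\kappa(x)=\frac i4\Bigl(\frac{\kappa}{2\pi|x|}\Bigr)^{n/2-1}
    H^{(1)}_{n/2-1}(\kappa|x|)
\]
is a fundamental solution of $-\Delta-\kappa^2$, and is the kernel of
$(-\Delta-\kappa^2)^{-1}$ if $\varepsilon>0$ \cite[Chapter 1]{Yafaev}. By the
behaviour of the Hankel function at zero and at infinity
\cite[\S\S10.7, 10.17]{NIST}, $E_\kappa\to E_k$ in $L^1_{\mathrm{loc}}$ as
$\varepsilon\to0$, and
\begin{equation}\label{eq:Hankel}
    2kE_k(x)=\gamma_k|x|^{-(n-1)/2}e^{ik|x|}+O(|x|^{-(n+1)/2}),
    \qquad |x|\to\infty,
\end{equation}
where $\gamma_k=e^{-i\pi(n-3)/4}(k/2\pi)^{(n-1)/2}\neq0$.

\subsection{The free resolvent}

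Define
\begin{equation}\label{eq:Phi}
    N_\kappa=\int_0^\infty e^{-\kappa t}p_t\,dt,\qquad
    \Phi_\kappa=2\kappa E_\kappa+N_\kappa,\qquad
    R_\kappa h=\Phi_\kappa*h.
\end{equation}
Then $N_\kappa\in L^1$ and $\widehat N_\kappa(\xi)=(|\xi|+\kappa)^{-1}$. Since
\[
    \frac{1}{|\xi|-\kappa}=\frac{2\kappa}{|\xi|^2-\kappa^2}+\frac1{|\xi|+\kappa},
\]
we have $R_\kappa=(|D|-\kappa)^{-1}$ for $\varepsilon>0$. By dominated
convergence, $N_\kappa\to N_k$ in $L^1$ as $\varepsilon\to0$. Hence
$\Phi_\kappa\to\Phi_k$ in $L^1_{\mathrm{loc}}$, and Young's inequality gives
\begin{equation}\label{eq:convergence}
    R_\kappa\to R_k\quad\text{in operator norm on $L^2(K)$, for every compact
    $K\subset\R^n$.}
\end{equation}
Finally, the bound $p_t(x)\leq c_nt|x|^{-n-1}$ shows that $N_k$ is continuous
away from the origin and is $O(|x|^{-n-1})$. Thus the even function $\Phi_k$ is
continuous away from the origin and has the same asymptotics \eqref{eq:Hankel}
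as $2kE_k$.

\begin{lemma}\label{lem:free}
Let $d$ be the diameter of $\Sigma$. There is a constant $C_n$, depending only
on $n$, such that $\|R_\kappa\|\leq C_nd$ for all $k>0$ and $\varepsilon\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:convergence} we may assume $\varepsilon>0$, and then
\[
    R_\kappa=i\int_0^\infty e^{i\kappa t}e^{-it|D|}\,dt .
\]
The integrand has norm at most one. For $\operatorname{Re}s>0$ the kernel of
$e^{-s|D|}$ is $p_s$, by analytic continuation of \eqref{eq:Poisson}; note that
$s^2+|x|^2\notin(-\infty,0]$. If $s=\sigma+it$ with $t\geq2d$, and $|x|\leq d$,
then $|s^2+|x|^2|\geq\frac34|s|^2$, so $|p_s(x)|\leq Ct^{-n}$ with $C=C(n)$.
As $\Sigma$ has measure at most $d^n$, this gives
$\|e^{-s|D|}\|\leq Cd^nt^{-n}$. Letting $\sigma\to0^+$, we get the same bound
for $e^{-it|D|}$. Since $n\geq2$,
\[
    \|R_\kappa\|\leq2d+Cd^n\int_{2d}^\infty t^{-n}\,dt=C_nd. \qedhere
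\]
\end{proof}

\subsection{Outgoing solutions of the perturbed equation}

Set
\[
    k_\rho=\Omega+2C_nd\,g^2\|\rho\|_{L^\infty}.
\]
For $k>k_\rho$, Lemma~\ref{lem:free} gives $\|V_kR_\kappa\|\leq\frac12$. We can
therefore define on $L^2(\Sigma)$ the operator
\[
    T_k=(I+V_kR_k)^{-1}V_k=V_k-V_kR_kV_k+V_kR_kV_kR_kV_k-\cdots .
\]
Because $\Phi_k$ is even, each term of the series is symmetric for
$\langle\cdot,\cdot\rangle$, and so is $T_k$. The series also gives
\begin{equation}\label{eq:T}
    T_k=V_k-V_kR_kT_k=V_k-T_kR_kV_k,\qquad
    \|T_k-V_k\|\leq C_\rho(k-\Omega)^{-2},
\end{equation}
with $C_\rho$ independent of $k$.

\begin{lemma}\label{lem:LAP}
For $k>k_\rho$ and $f\in C_c^\infty(\R^n)$, the limit \eqref{eq:outgoing}
exists, is continuous outside $\Sigma$, and equals
\begin{equation}\label{eq:solution}
    \psi^f=R_kf-R_kT_kR_kf .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_\varepsilon=(P_k-i\varepsilon)^{-1}f$ satisfies
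$\psi_\varepsilon=R_\kappa f-R_\kappa V_k\psi_\varepsilon$. Multiplying by $V_k$
gives $V_k\psi_\varepsilon=(I+V_kR_\kappa)^{-1}V_kR_\kappa f$, which tends to
$T_kR_kf$ in $L^2(\Sigma)$ by \eqref{eq:convergence}. Using
\eqref{eq:convergence} once more, we obtain \eqref{eq:solution}. The first term
of \eqref{eq:solution} is smooth. The second is continuous outside $\Sigma$,
because $\Phi_k$ is continuous away from the origin.
\end{proof}

\subsection{The scattering amplitude}

Put $\beta_k=-\gamma_kg^2/(k-\Omega)$. This number is non-zero and independent
of $\rho$.

\begin{lemma}\label{lem:amplitude}
For $k>k_\rho$ the expansion \eqref{eq:farfield} holds, and for all
$\theta,\alpha\in\Sph$,
\begin{equation}\label{eq:Born}
    \bigl|\beta_k^{-1}A_k(\theta,\alpha)-\widehat\rho(k(\theta-\alpha))\bigr|
    \leq\frac{C_\rho'}{k-\Omega},
\end{equation}
with $C'_\rho$ independent of $k$, $\theta$ and $\alpha$.
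\end{lemma}

\begin{proof}
Taking $f=-V_ke_{k,\alpha}$ in \eqref{eq:solution} and using \eqref{eq:T}, we
find
\[
    \psi_{k,\alpha}=e_{k,\alpha}-\Phi_k*(T_ke_{k,\alpha}).
\]
Uniformly for $y\in\Sigma$ we have $|r\theta-y|=r-\theta\cdot y+O(r^{-1})$. The
asymptotics of $\Phi_k$ therefore give \eqref{eq:farfield} with
\[
    A_k(\theta,\alpha)=-\gamma_k\langle e_{k,-\theta},T_ke_{k,\alpha}\rangle .
\]
With $V_k$ in place of $T_k$, the right-hand side equals
$\beta_k\widehat\rho(k(\theta-\alpha))$. Both plane waves have norm
$|\Sigma|^{1/2}$ in $L^2(\Sigma)$, so \eqref{eq:Born} follows from the estimate
in \eqref{eq:T}.
\end{proof}

\section{The source-driven problem}\label{sec:source}

In this section $k$ is fixed.

\subsection{Unique continuation and reciprocity}

If $\mu$ is a finite complex measure with compact support, then
$R_k\mu=\Phi_k*\mu$ is a locally integrable function.

\begin{lemma}\label{lem:continuation}
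Let $\mu$ be such a measure. If $\mu$ and $R_k\mu$ both vanish in a non-empty
open set $U$, then $\mu=0$.
\end{lemma}

\begin{proof}
Since $E_k$ is a fundamental solution and $\widehat N_k=(|\xi|+k)^{-1}$,
\[
    (-\Delta-k^2)R_k\mu=2k\mu+(|D|-k)\mu=|D|\mu+k\mu
\]
as distributions. Hence $|D|\mu=0$ in $U$.

Using \eqref{eq:Poisson} for all real $t$, set
$H(x,t)=\int p_t(x-y)\,d\mu(y)$. This function is harmonic in the connected
open set $(\R^n\times(0,\infty))\cup(U\times\R)$. For $t>0$ its Fourier
transform in $x$ is $e^{-t|\xi|}\widehat\mu(\xi)$, so
\[
    H(\cdot,t)\to\mu,\qquad \partial_tH(\cdot,t)\to-|D|\mu
    \qquad\text{in $\mathscr S'(\R^n)$ as }t\to0^+ .
\]
Thus $H=\partial_tH=0$ on $U\times\{0\}$. Because $\partial_t^2H=-\Delta_xH$,
all derivatives of $H$ vanish there. Harmonic functions are real analytic, so
$H\equiv0$, and hence $\mu=0$.
\end{proof}

The next lemma exchanges the source and the detector.

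\begin{lemma}\label{lem:reciprocity}
Let $k>k_\rho$ and $w\notin\Sigma$. There is a function
$G\in L^1_{\mathrm{loc}}(\R^n)$ such that
\[
    G=R_k\mu\quad\text{with}\quad\mu=\delta_w-V_kG,
\]
and $\psi^f(w)=\langle G,f\rangle$ for all $f\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
The function $\varphi=R_k\delta_w=\Phi_k(\cdot-w)$ is bounded on $\Sigma$. Set
$G=\varphi-R_kT_k\varphi$. By \eqref{eq:T}, $V_kG=T_k\varphi$, which proves the
first claim. By \eqref{eq:solution} and the symmetry of $T_k$ and $R_k$,
\[
    \psi^f(w)=\langle\varphi,f\rangle-\langle\varphi,T_kR_kf\rangle
    =\langle\varphi-R_kT_k\varphi,f\rangle=\langle G,f\rangle. \qedhere
\]
\end{proof}

\subsection{Determination of the density}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Let $G_j$ and $\mu_j=\delta_w-V_{k,j}G_j$ be given by
Lemma~\ref{lem:reciprocity} for $\rho_j$. By hypothesis, the linear functionals
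$\langle G_1,\cdot\rangle$ and $\langle G_2,\cdot\rangle$ on $C_c^\infty(S)$
have the same modulus, and hence the same kernel. They are therefore
proportional: for some $c\in\mathbb C$,
\[
    R_k(\mu_1-c\mu_2)=G_1-cG_2=0\quad\text{in }S.
\]
The measure $\mu_1-c\mu_2$ is supported in $\{w\}\cup\Sigma_1\cup\Sigma_2$, so
it vanishes in the non-empty open set $S\setminus\{w\}$.
Lemma~\ref{lem:continuation} gives $\mu_1=c\mu_2$. Both $\mu_1$ and $\mu_2$ have
mass one at $w$, so $c=1$. Thus $\mu_1=\mu_2$ and $G_1=G_2$, and consequently
\[
    (\rho_1-\rho_2)G_1=0\quad\text{almost everywhere.}
\]

The set $U=\{\rho_1\neq\rho_2\}$ is open and does not contain $w$. In $U$ we
have $R_k\mu_1=G_1=0$, and therefore also $\mu_1=\delta_w-V_{k,1}G_1=0$. Since
$\mu_1$ is not the zero measure, Lemma~\ref{lem:continuation} shows that $U$ is
empty.
\end{proof}

\begin{remark}
The proof uses only the set of sources $f\in C_c^\infty(S)$ for which the
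intensity at $w$ is zero. In particular, the efficiency of the detector need
not be known.
\end{remark}

\section{The far-field problems}\label{sec:farfield}

Given $\xi\in\R^n$, choose a unit vector $\omega$ orthogonal to $\xi$. For
$k>|\xi|/2$, the unit vectors
\[
    \theta_k=\Bigl(1-\frac{|\xi|^2}{4k^2}\Bigr)^{1/2}\omega+\frac{\xi}{2k},
    \qquad \alpha_k=\theta_k-\frac\xi k
\]
satisfy $k(\theta_k-\alpha_k)=\xi$. By \eqref{eq:Born}, as $k\to\infty$,
\begin{equation}\label{eq:limits}
    \beta_k^{-1}A_k(\theta_k,\alpha_k)\to\widehat\rho(\xi),\qquad
    \beta_k^{-1}A_k(\theta_k,\theta_k)\to\widehat\rho(0).
\end{equation}

\subsection{Determination from the intensity of the total field}

\begin{proof}[Proof of Theorem~\ref{thm:intensity}]
Let $k$ be large and $\theta\neq\alpha$, so that
$\phi=k(1-\alpha\cdot\theta)>0$. By \eqref{eq:farfield},
\[
    \mathcal I_{\rho_1}-\mathcal I_{\rho_2}
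    =2\operatorname{Re}\bigl(e^{i\phi r}(A_{k,1}-A_{k,2})(\theta,\alpha)\bigr)
    +o(1),\qquad r\to\infty.
\]
The leading term is periodic in $r$, with maximum
$2|(A_{k,1}-A_{k,2})(\theta,\alpha)|$. The left-hand side tends to zero, so
$A_{k,1}(\theta,\alpha)=A_{k,2}(\theta,\alpha)$. For $\xi\neq0$ we have
$\theta_k\neq\alpha_k$, and \eqref{eq:limits} gives
$\widehat\rho_1(\xi)=\widehat\rho_2(\xi)$. Hence $\rho_1=\rho_2$.
\end{proof}

\subsection{Determination from superposed waves}

\begin{proof}[Proof of Theorem~\ref{thm:superposed}]
For $p,q\in\mathbb C$ one has $\sum_{a^4=1}\bar a\,|p+aq|^2=4\bar pq$. Together
with \eqref{eq:limits} and the fact that $\widehat\rho(0)=\int\rho\,dx>0$, this
gives
\[
    \lim_{k\to\infty}\frac1{4|\beta_k|^2}\sum_{a^4=1}
    \bar a\,\mathcal M_k(\theta_k,\alpha_k,a,\theta_k)
    =\widehat\rho(0)\,\widehat\rho(\xi),\qquad\xi\in\R^n .
\]
The choice $\xi=0$ determines the positive number $\widehat\rho(0)$. Dividing
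by it determines $\widehat\rho$, and hence $\rho$.
\end{proof}

\end{document}
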